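\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\X}{\mathscr{X}}
\newcommand{\La}{\mathscr{L}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\satcon}{\mathrm{SatCon}}
\newcommand{\om}{\mathord\uparrow}
\newcommand{\res}{\mathord\upharpoonright}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\SSy}{SSy}

\title{Embeddings, omitting types, and $\beta$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saturation properties of a model often reappear as expandability
properties. In his thesis Engstr\"om considered expansions which satisfy a
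theory and at the same time omit a type. He proved that for models of
arithmetic one such property, subtranscendence, is the same as
$\beta$-saturation.

We give a short proof of this theorem in its full generality. The Henkin
construction of the thesis is replaced by one application of
$\Sigma^1_1$-absoluteness followed by an elementary embedding. For the
converse we ask the model for a branch through a tree, an argument which
also works outside arithmetic.

We finish with brief proofs of the existence theorem for transcendent
models and of the result on Scott's problem from the same thesis.
\end{abstract}

\section*{Introduction}

A countable recursively saturated model can be expanded to satisfy any
recursive theory consistent with its own. This theorem of Barwise and
Schlipf \cite{BS76}, and of Ressayre, is usually proved by a Henkin
construction whose witnesses are picked one by one from the given model.
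Engstr\"om \cite{Eng04} asked how much saturation is needed if the expansion
must also omit a type, and his proofs follow the same plan. He obtained an
exact answer for the property called \emph{subtranscendence}, in which it is
enough to expand an elementary submodel. We take this answer to be the main
theorem of the thesis.

\begin{mainthm}[{\cite[Section 2.5]{Eng04}}]
Every $\beta$-saturated model, of any cardinality and in any recursive
language, is subtranscendent. Conversely, every subtranscendent model of
$\PA$ is $\beta$-saturated, and its standard system is a $\beta$-model.
\end{mainthm}

Our point is that the submodel does not have to be constructed. If a theory
and a type belong to a $\beta$-model $\X$, and some model of the theory omits
the type, then $\X$ already contains the elementary diagram of such a model.
All types realized in that model lie in $\X$, so it can be copied into any
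$\X$-saturated model of the right theory.

The subject was taken up again by Engstr\"om and Kaye \cite{EK12}, under the
names \emph{transplendence} and \emph{subtransplendence}. We have not had
access to the text of that paper, so the comparisons below are with the
proofs in the thesis.

\subsection*{First section, background}

Here we give the definitions and prove three standard lemmas. Apart from
these we use only textbook facts, such as compactness, the
L\"owenheim--Skolem theorem, term models, and the coding of sequences in
$\PA$. No result of the thesis is assumed.

\subsection*{Second section, subtranscendence}

This section contains the proof of the Main Theorem. In the thesis the first
half is a recursion with five inductive conditions and three cases at each
step. Each new witness requires both the $\beta$-model property and the
omitting types theorem. We use the former once and the latter not at all.

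For the second half we keep Engstr\"om's idea of omitting a type to force a
predicate to hold only of standard numbers. His translation of second-order
formulas, the parameters, and the auxiliary $\beta$-saturated model are
replaced by Kleene's normal form and compactness.

\subsection*{Third and fourth sections, transcendence and Scott's problem}

Two other results of the thesis could claim the title of main theorem: that
countable $\satcon$-saturated models are transcendent, and that under
Martin's axiom certain Scott sets with the countable chain condition are
standard systems. We derive both from a single proposition. The proofs are
shorter than those of the thesis, but we claim no priority for their
ingredients, which are credited where they occur.

\section{Background}

Nothing in this section is new. The proofs are included to show that no work
is hidden in them.

\subsection{Notation and preliminaries}

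All languages, and all extensions of languages, are recursive. Formulas and
finite sequences are identified with their codes, and functions with their
graphs. Complete theories are consistent and closed under consequence. Tuples
are finite and may be empty, and $\tp_M(\bar a)$ is the set of formulas
$\varphi(\bar x)$ true of $\bar a$ in $M$. In particular it includes $\Th(M)$.

A \emph{type} $p(\bar x)$ is any set of formulas in the variables $\bar x$.
We write $p\om$ for the assertion that no tuple satisfies all of them, and
call $T+p\om$ \emph{consistent} if it has a model. A \emph{complete type over
$T$} is a set $\tp_N(\bar b)$ with $N\models T$. A \emph{complete type over
$M$} is a set $q(\bar x,\bar a)$, finitely satisfiable in $M$, where
$\bar a\in M$ and $q(\bar x,\bar y)$ is a complete type over $\Th(M)$.

In $\PA$ we write $(x)_n$ for the $n$th entry of the sequence coded by $x$,
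and we identify natural numbers with their numerals. The \emph{standard
system} $\SSy(M)$ of $M\models\PA$ consists of the sets
$\{n\in\omega \mid M\models (a)_n\neq 0\}$ for $a\in M$.

\subsection{Scott sets}

\begin{defin}
A \emph{Scott set} is a non-empty family $\X$ of subsets of $\omega$, closed
under join and relative recursiveness, such that each consistent theory in
$\X$ has a completion in $\X$. A model $M$ is \emph{$\X$-saturated} if
\begin{enumerate}
\item $\tp_M(\bar a)\in\X$ for all $\bar a\in M$, and
\item $M$ realizes every complete type $q(x,\bar a)$ over $M$ with
$q(x,\bar y)\in\X$.
\end{enumerate}
\end{defin}

The second clause extends to types in several variables, by realizing one
variable at a time, so this agrees with the definition in the thesis. It also
extends to all finitely satisfiable $q(\bar x,\bar a)$ with $q\in\X$, by
completing $q(\bar x,\bar y)\cup\tp_M(\bar a)$ inside $\X$. Hence
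$\X$-saturated models are recursively saturated.

The next lemma is the usual back-and-forth argument; compare
\cite[Lemma 1.7]{DKLM14}.

\begin{lem}\label{lem:embed}
Let $M$ be $\X$-saturated, and let $N$ be a countable model in the same
language in which the type of every tuple belongs to $\X$. If
$\tp_N(\bar b)=\tp_M(\bar a)$, then some elementary embedding of $N$ into $M$
sends $\bar b$ to $\bar a$. If both models are countable and $\X$-saturated,
it can be chosen to be an isomorphism.
\end{lem}
\begin{proof}
Given $e\in N$, put $q(x,\bar y)=\tp_N(e,\bar b)\in\X$. For each
$\varphi\in q$ the formula $\exists x\,\varphi(x,\bar y)$ is true of
$\bar b$, hence of $\bar a$. So $q(x,\bar a)$ is a complete type over $M$,
and some $m\in M$ realizes it. Now $\tp_N(e,\bar b)=\tp_M(m,\bar a)$, and we
repeat the step along an enumeration of $N$. For the last claim alternate the
roles of $M$ and $N$.
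\end{proof}

\begin{lem}\label{lem:ssy}
If $M\models\PA$ is $\X$-saturated, then $\SSy(M)=\X$.
\end{lem}
\begin{proof}
The set coded by $a$ is recursive in $\tp_M(a)$. Conversely, if $A\in\X$ then
$\{(x)_n\neq0\mid n\in A\}\cup\{(x)_n=0\mid n\notin A\}$ is finitely
satisfiable and belongs to $\X$, so it is realized.
\end{proof}

\subsection{Second-order arithmetic}

\begin{defin}
A Scott set $\X$ is a \emph{$\beta$-model} if every arithmetic formula
$\theta(X,\bar A)$, with $\bar A\in\X$, which is satisfied by some subset of
$\omega$ is satisfied by some member of $\X$. A model is
\emph{$\beta$-saturated} if it is $\X$-saturated for some $\beta$-model $\X$.
\end{defin}

In other words, $\X$ is correct about $\Sigma^1_1$-sentences with parameters
from $\X$. The notion is due to Mostowski \cite{Mos61}.

A \emph{tree} is a subset of $\omega^{<\omega}$ closed under initial
segments. A \emph{branch} of it is an $f\in\omega^\omega$ all of whose finite
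initial segments lie in the tree. The following is Kleene's normal form
theorem in the shape we need; see \cite[Section V.1]{Sim99}.

\begin{lem}\label{lem:tree}
Let $\X$ be a Scott set. If every tree in $\X$ which has a branch has one in
$\X$, then $\X$ is a $\beta$-model.
\end{lem}
\begin{proof}
Let $\theta(X,\bar A)$ be arithmetic, with $\bar A\in\X$. Using Skolem
functions write it as
$\exists\bar h\,\forall\bar n\,\theta_0(X,\bar h,\bar n,\bar A)$, where
$\theta_0$ is quantifier free. By interleaving, read each $f\in\omega^\omega$
as a pair $(X,\bar h)$. Evaluating an instance of $\theta_0$ requires only
finitely many values of $f$. Let $\tau$ consist of the finite sequences $s$
such that no instance with $\bar n<|s|$ evaluates to false using only values
of $s$. This tree is recursive in $\bar A$, and its branches are the $f$
making all instances true. So if $\theta$ is satisfied by some set, then
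$\tau$ has a branch, and hence a branch in $\X$. The $X$-part of that branch
belongs to $\X$ and satisfies $\theta$.
\end{proof}

\section{Subtranscendence}

We recall the definition, and then prove the two halves of the Main Theorem
in turn.

\begin{defin}
An $\La$-model $M$ is \emph{subtranscendent} if it is $\X$-saturated for a
Scott set $\X$ with the following property. Whenever $\bar a\in M$, and
$T,p(\bar x)\in\X$ are a theory and a type in an extension $\La^+$ of
$\La(\bar a)$ such that $T+p\om+\Th(M,\bar a)$ is consistent, some elementary
submodel of $(M,\bar a)$ has an expansion satisfying $T+p\om$.
\end{defin}

\begin{thm}\label{thm:forward}
If $M$ is $\beta$-saturated, then $M$ is subtranscendent.
\end{thm}
\begin{proof}
Let $M$ be $\X$-saturated, where $\X$ is a $\beta$-model, and let $\bar a$,
$\La^+$, $T$ and $p$ be as in the definition. Add new constants
$d_0,d_1,\ldots$ to $\La^+$, and consider the following conditions on a set
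$D$ of sentences:
\begin{enumerate}
\item $D$ is a complete theory including $T+\Th(M,\bar a)$;
\item if $\exists x\,\varphi(x)\in D$, then $\varphi(d_i)\in D$ for some $i$;
\item for each tuple $\bar d$ of new constants, of the length of $\bar x$,
there is $\psi\in p$ with $\lnot\psi(\bar d)\in D$.
\end{enumerate}
They say exactly that $D$ is the theory of a model of $T+p\om+\Th(M,\bar a)$
in which every element is named by some $d_i$. Such a $D$ exists by the
L\"owenheim--Skolem theorem, since $p\om$ passes to elementary submodels. The
conditions are arithmetic in $D$, $T$, $p$ and $\Th(M,\bar a)$, and the last
three belong to $\X$. Therefore some $D\in\X$ satisfies them.

Let $N$ be the model described by this $D$. The $\La$-type of any tuple of
$N$ has the form $\{\varphi\in\La\mid\varphi(\bar d)\in D\}$, so it is
recursive in $D$ and belongs to $\X$. By Lemma~\ref{lem:embed} there is an
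elementary embedding of $N\res\La$ into $M$ sending $\bar a^N$ to $\bar a$.
Its image, with the $\La^+$-structure carried over from $N$, is the required
submodel.
\end{proof}

\begin{thm}\label{thm:converse}
If $M\models\PA$ is subtranscendent, then $M$ is $\beta$-saturated and
$\SSy(M)$ is a $\beta$-model.
\end{thm}
\begin{proof}
Let $\X$ witness that $M$ is subtranscendent, and let $\tau\in\X$ be a tree
with a branch $f$. By Lemmas \ref{lem:ssy} and \ref{lem:tree} it suffices to
find a branch in $\X$. With a new constant $c$ and a new unary predicate $K$
put
\begin{align*}
T&=\{K((c)_n)\mid n\in\omega\}\cup
   \Bigl\{\,\bigvee_{i<|s|}(c)_i\neq s_i \Bigm|
   s\in\omega^{<\omega}\setminus\tau\Bigr\},\\
p(x)&=\{K(x)\}\cup\{x\neq k\mid k\in\omega\}.
\end{align*}
Both are recursive in $\tau$, so they belong to $\X$. By compactness $\Th(M)$
has a model with an element $c$ such that $(c)_n=f(n)$ for all $n\in\omega$.
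With $K$ interpreted as $\omega$ this model satisfies $T+p\om$.

Hence some $N\prec M$ has an expansion satisfying $T+p\om$. There each
$(c)_n$ lies in $K$, and so is a standard number $g(n)$. The second group of
axioms makes $g$ a branch of $\tau$. Finally $g$ is recursive in
$\tp_N(c)=\tp_M(c)$, so $g\in\X$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{cor}
A model of $\PA$ is subtranscendent iff it is $\beta$-saturated.
\end{cor}

The last proof used very little arithmetic, and it gives a little more. A
complete theory is \emph{effectively perfect} if it computes a family of
formulas $\varphi_\sigma(\bar x)$, $\sigma\in2^{<\omega}$, such that, modulo
the theory, each $\varphi_\sigma$ is satisfiable, and $\varphi_{\sigma0}$ and
$\varphi_{\sigma1}$ are incompatible and imply $\varphi_\sigma$. Examples
include Presburger arithmetic and the theory of real closed fields; see
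\cite[Section 1]{DKLM14}.

\begin{prop}
If $M$ is subtranscendent and $\Th(M)$ is effectively perfect, then $M$ is
$\beta$-saturated.
\end{prop}
\begin{proof}
Let $\X$, $\tau$ and $f$ be as before. For $s\in\omega^n$ let $\psi_s$ be
$\varphi_\sigma$, where $\sigma=0^{s_0}1\cdots0^{s_{n-1}}1$. Take new
constants $\bar c$, $d_k$ and $e_n$. Let $p(x)$ say that $K(x)$ and that
$x\neq d_k$ for all $k$. Let $T$ say that $K(e_n)$ for all $n$, and that
$\bigwedge_{i<|s|}e_i=d_{s_i}$ implies $\psi_s(\bar c)$ if $s\in\tau$ and is
false if $s\notin\tau$. Then $T,p\in\X$.

To satisfy $T+p\om+\Th(M)$, take a model of $\Th(M)$, necessarily infinite,
in which $\bar c$ satisfies every $\psi_{f\res n}$. Choose the $d_k$
distinct, let $K$ be the set of them, and put $e_n=d_{f(n)}$. So some
$N\prec M$ has an expansion satisfying $T+p\om$, and in it we choose $g$ with
$e_n=d_{g(n)}$ for all $n$. Then $g$ is a branch of $\tau$, and $g\res n$ is
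the only $s\in\omega^n$ for which $M\models\psi_s(\bar c)$. Thus $g$ is
recursive in $\tp_M(\bar c)$, and Lemma~\ref{lem:tree} applies.
\end{proof}

\section{Transcendence}

To expand $M$ itself we again find a model first and move it to $M$
afterwards. For the embedding to be onto we make the model $\X$-saturated,
and this takes a chain of theories instead of a single one. The construction
is a variant of the standard one for $\X$-saturated models, which goes back
to Scott \cite{Sco62} and Wilmers \cite{Wil75}. As far as we recall, Skolem
functions and chains of complete theories are also used for this purpose in
\cite{EK12}.

Let $T_0$ be an $\La$-theory, and let $T$ and $p$ be in an extension of
$\La$. Then $\satcon(T+p\om/T_0)$ means that $T_0+T+p\om$ has a model whose
$\La$-reduct is $\omega$-saturated. We call such a model a \emph{witness}.

\begin{defin}
A Scott set $\X$ is \emph{$\satcon$-closed} if, whenever $T_0,T,p\in\X$ and
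$\satcon(T+p\om/T_0)$, some completion $S\in\X$ of $T$ satisfies
$\satcon(S+p\om/T_0)$. A model is \emph{$\satcon$-saturated} if it is
$\X$-saturated for such an $\X$.
\end{defin}

\begin{defin}
A model $M$ is \emph{transcendent} if tuples of the same type in $M$ are
conjugate under automorphisms, and $M$ is $\X$-saturated for a Scott set $\X$
such that $M$ has an expansion satisfying $T+p\om$ whenever $T,p\in\X$ and
$\satcon(T+p\om/\Th(M))$.
\end{defin}

\begin{prop}\label{prop:chain}
Let $\X$ be a Scott set, $T_0$ a complete $\La$-theory, and $p$ a type in an
extension $\La^+$ of $\La$. Call a theory $S$, in $\La^+$ or an extension of
it, \emph{good} if $S\in\X$ and $\satcon(S+p\om/T_0)$. Assume that every good
theory has a good completion, and that only countably many complete types
over $T_0$ belong to $\X$. Then every good theory $T$ has a countable model
omitting $p$ whose $\La$-reduct is an $\X$-saturated model of $T_0$.
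\end{prop}
\begin{proof}
We may assume that $T$ has Skolem functions, since any witness can be
expanded to have them. Let $\La_n$ be the language of $T$ with new constants
$c_0,\ldots,c_{n-1}$. Consider the sets $q(x,\bar t)$, where
$q(x,\bar y)\in\X$ is a complete type over $T_0$ and $\bar t$ are closed
terms of some $\La_m$. List them as $r_0(x),r_1(x),\ldots$, each infinitely
often.

Let $S_0$ be a good completion of $T$, and suppose that $S_n$ is a good
complete $\La_n$-theory. If $r_n(x)$ is in the language $\La_n$ and is
consistent with $S_n$, then any witness for $S_n$ realizes it, by
$\omega$-saturation. So $S_n+r_n(c_n)$ is good, and we let $S_{n+1}$ be a
good completion of it in $\La_{n+1}$. Otherwise let $S_{n+1}$ be any good
completion of $S_n$ in $\La_{n+1}$.

In a model of $\bigcup_n S_n$ the values of the closed terms form a countable
elementary submodel $N$. Each tuple of $N$ is named by terms $\bar t$ of some
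$\La_n$, and its $\La^+$-type is
$\{\varphi\in\La^+\mid\varphi(\bar t)\in S_n\}$. This type belongs to $\X$.
It does not include $p$, because it is realized in a witness for $S_n$.
Finally, a complete type $q(x,\bar t)$ over $N\res\La$ with $q\in\X$ is $r_n$
for some $n$ such that $\bar t$ is in $\La_n$, and then $c_n$ realizes it.
\end{proof}

\begin{thm}[{\cite[Section 2.1]{Eng04}}]
If $M$ is countable and $\satcon$-saturated, then $M$ is transcendent.
\end{thm}
\begin{proof}
Let $M$ be $\X$-saturated, where $\X$ is $\satcon$-closed.
Lemma~\ref{lem:embed} with $N=M$ provides the automorphisms. Let $T,p\in\X$
satisfy $\satcon(T+p\om/\Th(M))$. We have $\Th(M)\in\X$, and the complete
types over $\Th(M)$ in $\X$ are all realized in $M$, so there are countably
many. Proposition~\ref{prop:chain} gives a countable $N\models T+p\om$ whose
$\La$-reduct is an $\X$-saturated model of $\Th(M)$. By Lemma~\ref{lem:embed}
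that reduct is isomorphic to $M$.
\end{proof}

\section{Scott's problem}

A Scott set has the \emph{countable chain condition}, or c.c.c., if among any
uncountably many of its infinite members there are two with infinite
intersection. The theorem below is proved in \cite[Chapter 4]{Eng04} by a
generic ultrapower, assuming also Martin's axiom, that $\X$ is arithmetically
closed, and that $|\X|<2^{\aleph_0}$. Gitman and Hamkins then noticed that
the c.c.c.\ makes $\X$ countable (see \cite[Theorem 2.2]{Git08} and
\cite{Eng08}), which reduces the theorem to those of Scott and Wilmers. The
first paragraph of the proof is their argument.

\begin{thm}
If $\X$ is a Scott set with the c.c.c.\ and $T_0\in\X$ is a completion of
$\PA$, then $T_0$ has a recursively saturated model with standard system
$\X$.
\end{thm}
\begin{proof}
For $A\in\X$ let $A^*\in\X$ be the set of finite initial segments of the
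characteristic function of $A$. These sets are infinite, and $A^*\cap B^*$ is
finite if $A\neq B$. Hence $\X$ is countable.

Apply Proposition~\ref{prop:chain} with $T=T_0$ and $p=\{x\neq x\}$. Every
model omits $p$ and has an $\omega$-saturated elementary extension, so a
theory in $\X$ is good iff it is consistent with $T_0$. Good completions
therefore exist, $\X$ being a Scott set. We obtain an $\X$-saturated model of
$T_0$, and by Lemma~\ref{lem:ssy} its standard system is $\X$.
\end{proof}

\end{document}
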